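\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[T1]{fontenc}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{remark}
\newtheorem{exa}[teo]{Example}
\newtheorem{rem}[teo]{Remark}

\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cH{\mathcal{H}}
\def\cI{\mathcal{I}}
\def\cK{\mathcal{K}}
\def\cR{\mathcal{R}}
\def\cV{\mathcal{V}}
\def\R{\mathbb{R}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\title{Best approximation by polar factors and Weyl's theorem in arbitrary $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the distance between the unitary orbits of two self-adjoint elements $a,b$ of an arbitrary unital $C^*$-algebra. It equals the interleaving distance between the filtrations by right ideals that $a$ and $b$ define. Moreover, it is less than $r$ as soon as a single element $g$ puts in general position the spectral subspaces of $a$ and $b$ that lie $r$ apart. The conjugating unitaries are the polar factors of $e^{sa}ge^{sb}$. We use this to describe the distance from any element to any connected component of the partial isometries in terms of its polar factor. We also obtain an exact transport formula in all $C^*$-algebras of real rank zero, and a sharp form of Weyl's theorem for Hermitian matrices depending on parameters.
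\end{abstract}

\section{Introduction}

Let $\cA$ be a unital $C^*$-algebra and $\cI$ the set of its partial isometries. We let $\cA$ act on a Hilbert space $\cH$ that contains a copy of every irreducible representation, for instance that of the universal representation. Each $T\in\cA$ has a polar decomposition $T=V|T|$ on $\cH$. The \textit{polar factor} $V$ need not belong to $\cA$, although it is a unitary of $\cA$ when $T$ is invertible.

In the algebra of all operators on a separable Hilbert space, E. Chiumiento \cite{C21} answered a conjecture of M. Mbekhta \cite{M} by showing that $V$ is nearest to $T$ among the partial isometries that satisfy an index condition. In the same setting, P.Y. Wu \cite{W86} had proved that
\begin{equation}\label{wu}
\dist(T,\cI)=\max_{\lambda\in\sigma(|T|)}\min\{\lambda,\,|1-\lambda|\}.
\end{equation}
Our aim is to understand such best approximation problems in every $C^*$-algebra. The connected components of $\cI$ are orbits under left and right multiplication by unitaries. After passing to self-adjoint $2\times 2$ matrices, we are thus led to the \textit{Weyl problem}: given self-adjoint $a,b\in\cA$, compute
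$$
d_U(a,b)=\inf\{\|a-ubu^*\|\,:\,u\in\cA \text{ unitary}\}.
$$
For matrices, Weyl's theorem \cite{We} says that $d_U$ is the largest difference between the ordered eigenvalues. Exact formulas have been found for several classes of operator algebras, but to our knowledge none covers them all.

For an interval $J$, let $E_a J$ be the corresponding spectral projection of $a$, and $\cH_a J$ its range. Let $\cR_a(t)$ be the closure of the right ideal $(a-t)_+\cA$. We say that $g\in\cA$ is \textit{$r$-transversal} for $(a,b)$ if the elements
\begin{equation}\label{trans}
g^*(a-t)_+\,g+(t+r-b)_+ \qquad\text{and}\qquad g\,(b-t)_+\,g^*+(t+r-a)_+
\end{equation}
are invertible for every $t\in\R$. This is a condition of general position, and it involves no norm estimate. Our main result, proved in Section \ref{orbits}, is the following.

\begin{teo}\label{main}
Let $a,b$ be self-adjoint elements of a unital $C^*$-algebra $\cA$, and let $r>0$. Then (i)--(iv) are equivalent:
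\begin{itemize}
\item[(i)] $d_U(a,b)<r$;
\item[(ii)] some $g\in\cA$ is $r$-transversal for $(a,b)$;
\item[(iii)] there are $\rho\in(0,r)$ and a unitary $u\in\cA$ such that
$$u\,\cH_b(t+\rho,\infty)\subseteq\cH_a(t,\infty)\subseteq u\,\cH_b(t-\rho,\infty),\qquad t\in\R;$$
\item[(iv)] there are $\rho\in(0,r)$ and an invertible $g\in\cA$ such that
$$g\,\cR_b(t+\rho)\subseteq\cR_a(t)\subseteq g\,\cR_b(t-\rho),\qquad t\in\R.$$
\end{itemize}
If $g$ is $r$-transversal and $u_s$ is the polar factor of $e^{sa}ge^{sb}$, then $\|a-u_sbu_s^*\|<r$ for all large $s$.
\end{teo}

The infimum of the numbers $\rho$ in (iv) is the interleaving distance, in the sense of \cite{CCGGO}, between the filtrations $\cR_a$ and $\cR_b$ of the right module $\cA$. So this filtration takes over the role of the list of eigenvalues, and Weyl's theorem holds with constant one in every $C^*$-algebra. Condition (ii) is the easiest to verify, and (iii) carries the most information.

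In Section \ref{partial} we return to partial isometries. Theorem \ref{pi thm} describes the distance from $T$ to any union of components of $\cI$. Distances below $1$ are governed by truncations of the polar factor, and larger ones by extensions of its truncations. It follows that (\ref{wu}) holds throughout $\cA$ exactly when $\cA$ has real rank zero.

In Section \ref{comput} we evaluate $d_U$. For real rank zero, it is the cost of a transport problem with masses in the Murray--von Neumann semigroup (Theorem \ref{rr0}). No simplicity, cancellation or comparison is assumed. Theorem \ref{sr} gives an upper bound for every finite stable rank. In particular, for Hermitian matrix functions on a space of dimension $d$, Weyl's formula remains an upper bound once eigenvalue indices are allowed to shift by $\lfloor d/2\rfloor$, and no smaller shift works (Corollary \ref{param}).

Let us now place these results in the literature. The Weyl problem was studied for Hilbert space operators in \cite{AD} and for factors in \cite{HN}. Exact tracial formulas are known for elements with connected spectra in simple, exact, $\mathcal Z$-stable algebras of stable rank one \cite{JST}, and in algebras of real rank zero with strong comparison of projections by a faithful trace \cite{Sk}. See \cite{HL,JSV} for normal elements. Ciuperca and Elliott \cite{CE} introduced a lower bound $d_W$ for $d_U$, the infimum of those $r$ for which the Cuntz comparisons $(b-t-r)_+\precsim(a-t)_+$ and $(a-t-r)_+\precsim(b-t)_+$ hold for all $t$. They proved $d_U\le 8d_W$ in stable rank one. Robert and Santiago \cite{RS} lowered the constant to $4$, found examples with $d_W=0<d_U$, and asked which further data classify positive elements in an arbitrary $C^*$-algebra. Condition (iv), applied in the unitized stabilization, is one answer. Condition (ii) shows what $d_W$ misses: one gets $d_W$ in place of $d_U$ if each of the elements in (\ref{trans}), for each $t$, may use its own $g$.

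The distance to the unitaries was computed by Rogers \cite{Ro} for operators and by R\o rdam \cite{R88} for $C^*$-algebras. Pedersen \cite{P87}, Brown and Pedersen \cite{BP}, and Thiel \cite{Th} described the distances to the invertible, quasi-invertible and regular elements through extensions of truncated polar factors. Those results are the model for the statement of Theorem \ref{pi thm}. For $g=1$, the operator in (\ref{integral}) below is the geometric mean of $e^{2sa}$ and $e^{-2sb}$, written with a standard integral formula. The idea of using it comes from Ando's theorem \cite{An} that this mean is a contraction when $a\le b$. Its behaviour for matrices as $s\to\infty$ was considered in \cite{AH}.

\section{Distance between unitary orbits}\label{orbits}

By our choice of $\cH$, every spectral value of a self-adjoint element of $\cA$ is an eigenvalue. The same is true for $M_n(\cA)$ acting on $\cH^n$. In particular, a positive element is invertible if and only if it is injective. Thus $g$ is $r$-transversal if and only if, for all $t$,
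\begin{equation}\label{kernels}
\begin{aligned}
\xi\in\cH_b[t+r,\infty),\quad g\xi\in\cH_a(-\infty,t]\quad&\Longrightarrow\quad\xi=0,\\
\xi\in\cH_a[t+r,\infty),\quad g^*\xi\in\cH_b(-\infty,t]\quad&\Longrightarrow\quad\xi=0.
\end{aligned}
\end{equation}
Taking $t$ very negative, we see that such a $g$ is invertible. If $\|a-ubu^*\|<r$ for a unitary $u$, then $u$ is $r$-transversal: a unit vector violating (\ref{kernels}) would produce a vector state whose value at $a-ubu^*$ has modulus at least $r$.

\begin{lem}\label{key}
Let $g$ be $r$-transversal for $(a,b)$. Let $u_s$ be the polar factor of $e^{sa}ge^{sb}$, and put $b_s=u_sbu_s^*$. There is $K>0$ such that $\|a-b_s\|<r$ for $s>K$, and
\begin{equation}\label{decay}
\|E_a[t+r,\infty)E_{b_s}(-\infty,t]\|\le \frac Ks,\qquad \|E_{b_s}[t+r,\infty)E_a(-\infty,t]\|\le \frac Ks
\end{equation}
for all $s>0$ and $t\in\R$.
\end{lem}
\begin{proof}
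Put $G=e^{sa}ge^{sb}$. Since $u_s=(G^*)^{-1}|G|$, we have
$$e^{sa}u_se^{-sb}=(g^*)^{-1}e^{-sb}|G|e^{-sb}.$$
Functional calculus gives $|G|=\frac2\pi\int_0^\infty(1+\lambda^2(G^*G)^{-1})^{-1}d\lambda$, and we have $e^{sb}(G^*G)^{-1}e^{sb}=g^{-1}e^{-2sa}(g^*)^{-1}$. Therefore
\begin{align}
e^{sa}u_se^{-sb}&=\frac2\pi\int_0^\infty\big(ge^{2sb}g^*+\lambda^2e^{-2sa}\big)^{-1}g\,d\lambda\nonumber\\
&=\frac{4s}{\pi}\,e^{sr}\int_\R\big(ge^{2s(b-t)}g^*+e^{2s(t+r-a)}\big)^{-1}g\,dt,\label{integral}
\end{align}
where we substituted $\lambda=e^{s(2t+r)}$. Since $e^{2sx}\ge s^2x_+^2$ for real $x$, the last parenthesis dominates $s^2D(t)$, where
$$D(t)=g(b-t)_+^2g^*+(t+r-a)_+^2.$$
By (\ref{kernels}), each $D(t)$ is invertible. The function $D$ is continuous, and as $g$ is invertible, $\|D(t)^{-1}\|=O(t^{-2})$ for $|t|\to\infty$. Hence $K_1=\frac4\pi\|g\|\int_\R\|D(t)^{-1}\|\,dt$ is finite, and
$$\|e^{sa}e^{-sb_s}\|=\|e^{sa}u_se^{-sb}\|\le K_1e^{sr}/s.$$
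Now $g^*$ is $r$-transversal for $(b,a)$, and $u_s^*$ is the polar factor of $G^*=e^{sb}g^*e^{sa}$. So the same argument gives $\|e^{sb_s}e^{-sa}\|\le K_2e^{sr}/s$. Let $K=\max\{K_1,K_2\}$.

The first estimate says that $e^{2sa}\le(K/s)^2e^{2s(b_s+r)}$. The logarithm is operator monotone, so $a-b_s\le r+s^{-1}\log(K/s)$. The same bound holds for $b_s-a$, whence $\|a-b_s\|<r$ for $s>K$. Finally,
$$\|E_a[t+r,\infty)E_{b_s}(-\infty,t]\|\le e^{-s(t+r)}\,\|e^{sa}e^{-sb_s}\|\,e^{st}\le K/s,$$
and the other half of (\ref{decay}) is symmetric.
\end{proof}

The next lemma turns the approximate inclusions (\ref{decay}) into exact ones along a grid.

\begin{lem}\label{chain}
If $d_U(a,b)<\eta$, then $b$ has a unitary conjugate $b'$ such that
$$\cH_a(j\eta,\infty)\supseteq\cH_{b'}((j+1)\eta,\infty)\supseteq\cH_a((j+2)\eta,\infty)$$
for every even integer $j$.
\end{lem}
\begin{proof}
Fix $\rho$ with $d_U(a,b)<\rho<\eta$. By Lemma \ref{key}, there are unitary conjugates $a_n$ of $a$ and $b_n$ of $b$ such that, for every $t$,
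\begin{equation}\label{asym}
E_{a_n}[t+\rho,\infty)E_{b_n}(-\infty,t]\to0,\qquad E_{b_n}[t+\rho,\infty)E_{a_n}(-\infty,t]\to0.
\end{equation}
All limits are in norm. Property (\ref{asym}) is symmetric in the two sequences, and it survives if either one is conjugated by unitaries tending to $1$.

\smallskip
Step 1. Fix $t$. We find, for large $n$, unitaries $v_n\in\cA$ with $v_n\to1$ which map $\cH_{b_n}(t+\eta,\infty)$ into $\cH_{a_n}(t,\infty)$ and fix every vector of $\cH_{b_n}(t+\eta,\infty)\cap\cH_{a_n}(t+\eta,\infty)$. The beginning of the construction follows \cite[Lemma 2.2]{KR}.

Let $\epsilon=(\eta-\rho)/3$, and let $f:\R\to[0,1]$ be continuous, equal to $0$ on $(-\infty,0]$ and to $1$ on $[\epsilon,\infty)$. Omitting the index $n$, set
$$h=f(a_n-t),\qquad\varphi=f(b_n-t-\rho-\epsilon),\qquad\psi=f(b_n-t-\rho-2\epsilon).$$
Then $\varphi\psi=\psi$, and $(1-h)\varphi\to0$ by (\ref{asym}). Hence
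$$0\le\psi^2-|h\psi|^2\le\|\varphi(1-h^2)\varphi\|\,\psi^2=o(1)\,\psi^2.$$
For large $n$ we get $\psi^2\le2|h\psi|^2$, so $\psi$ lies in the closure of $|h\psi|\cA$. If $W$ is the polar factor of $h\psi$, it follows that $x=W\psi$ belongs to $\cA$ and $x^*x=\psi^2$. Also $\ran(x)\subseteq\overline{\ran}(h)\subseteq\cH_{a_n}(t,\infty)$, and
$$\|x-\psi\|\le\|\psi-|h\psi|\,\|+\|h\psi-\psi\|\to0.$$
Consequently
$$S=x\psi+(1-xx^*)^{1/2}(1-\psi^2)^{1/2}\to1.$$
Let $v_n$ be the polar factor of $S$. If $\xi\in\cH_{b_n}(t+\eta,\infty)$, then $\psi\xi=\xi$ and $xx^*x\xi=x\xi$. Thus $S\xi=x\xi$ and $S^*x\xi=\xi$, which gives $v_n\xi=x\xi\in\cH_{a_n}(t,\infty)$. If moreover $\xi\in\cH_{a_n}(t+\eta,\infty)$, then $h\xi=\xi$ and $|h\psi|\xi=\xi$, so $x\xi=h\psi\xi=\xi$.

\smallskip
Step 2. Write $\cK_j=\cH_{a_n}(j\eta,\infty)$ for even $j$, and $\cK_j=\cH_{b_n}(j\eta,\infty)$ for odd $j$. The inclusion $\cK_{j+1}\subseteq\cK_j$ is trivial outside a finite range of $j$ that does not depend on $n$. We obtain the remaining inclusions, for large $n$, by descending induction.

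Suppose that $\cK_{i+1}\subseteq\cK_i$ for all $i>j$. By symmetry, assume that $j$ is even. Take $v_n$ from Step 1 with $t=j\eta$. It maps $\cK_{j+1}$ into $\cK_j$, and it fixes every vector of $\cK_{j+2}$, hence of each $\cK_i$ with $i\ge j+2$. Replacing $b_n$ by $v_nb_nv_n^*$, we gain $\cK_{j+1}\subseteq\cK_j$, and we keep (\ref{asym}) and the earlier inclusions. After finitely many steps, fix a large $n$ and conjugate both elements by a unitary that takes $a_n$ back to $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implication (ii) $\Rightarrow$ (i) and the last assertion are contained in Lemma \ref{key}.

(i) $\Rightarrow$ (iii). We may assume that $\|a-b\|<r$. Choose an integer $N\geq1$ and $\eta>0$ with $\|a-b\|<N\eta$ and $\rho:=(N+2)\eta<r$. Consecutive elements of the sequence $c_k=a+\frac kN(b-a)$, $0\le k\le N$, are at distance less than $\eta$. Put $c_0'=a$. Applying Lemma \ref{chain} successively to the pairs $(c_k'-k\eta,\,c_{k+1}-k\eta)$, we find unitary conjugates $c_k'$ of $c_k$ such that
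$$\cH_{c_k'}(j\eta,\infty)\supseteq\cH_{c_{k+1}'}((j+1)\eta,\infty)\supseteq\cH_{c_k'}((j+2)\eta,\infty)$$
whenever $j-k$ is even. Write $c_N'=ubu^*$. Composing these inclusions gives
$$u\,\cH_b((j+N)\eta,\infty)\subseteq\cH_a(j\eta,\infty)\subseteq u\,\cH_b((j-N)\eta,\infty)$$
for all even $j$. Every $t$ lies between two consecutive even multiples of $\eta$, and (iii) follows.

(iii) $\Rightarrow$ (iv). Every closed one-sided ideal is the intersection of the maximal ones that contain it, and these are given by pure states. So an inclusion between closed right ideals holds as soon as it holds between their closed ranges in $\cH$. Take $g=u$.

(iv) $\Rightarrow$ (ii). Passing to closed ranges, we have $g\cH_b(t+\rho,\infty)\subseteq\cH_a(t,\infty)$. This gives the first line of (\ref{kernels}). We also have $\cH_a(t+\rho,\infty)\subseteq g\cH_b(t,\infty)$. So a vector $\xi$ as in the second line can be written $\xi=g\zeta$ with $\zeta\in\cH_b(t,\infty)$, and then $\|\xi\|^2=\langle\zeta,g^*\xi\rangle=0$.
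\end{proof}

\section{Best approximation by partial isometries}\label{partial}

Throughout this section $T=V|T|$ is an element of $\cA$, and $E=E_{|T|}$. Recall that $Vf(|T|)\in\cA$ for every continuous $f$ with $f(0)=0$. We set
$$\widehat T=\begin{pmatrix}0&T\\T^*&0\end{pmatrix}\in M_2(\cA).$$
For $t>0$ we have
\begin{equation}\label{graphs}
\begin{aligned}
\cH_{\widehat T}[t,\infty)&=\{(V\xi,\xi):\xi\in\ran E[t,\infty)\},\\
\cH_{\widehat T}(-\infty,-t)&=\{(-V\xi,\xi):\xi\in\ran E(t,\infty)\}.
\end{aligned}
\end{equation}
If $X\in\cI$, then $\sigma(\widehat X)\subseteq\{-1,0,1\}$, and the eigenspace for $\pm1$ consists of the vectors $(\pm X\xi,\xi)$ with $\|X\xi\|=\|\xi\|$. We will use that two partial isometries of $\cA$ at distance less than $1$ are homotopic in $\cI$ \cite{B16}.

\begin{lem}\label{even}
Let $X\in\cA$ satisfy $\cH_{\widehat T}[t+r,\infty)\cap\cH_{\widehat X}(-\infty,t]=\{0\}$ for all $t$. This holds, in particular, if $\|T-X\|<r$. Then there are continuous paths of unitaries $v_s,w_s\in\cA$, $s\ge0$, starting at $1$, such that $X_s=v_sXw_s^*$ satisfies $\|T-X_s\|<r$ for large $s$, and
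$$\lim_{s\to\infty}E_{\widehat T}[t+r,\infty)E_{\widehat{X_s}}(-\infty,t]=0,\qquad t\in\R.$$
\end{lem}
\begin{proof}
Conjugation by $J=\diag(1,-1)$ changes the signs of $\widehat T$ and $\widehat X$. Thus the hypothesis gives both lines of (\ref{kernels}), and $1$ is $r$-transversal for $(\widehat T,\widehat X)$. For $G=e^{s\widehat T}e^{s\widehat X}$ we have $JGJ=(G^*)^{-1}$. Since $G$ and $(G^*)^{-1}$ have the same polar factor $u_s$, it commutes with $J$. Hence $u_s=\diag(v_s,w_s)$ and $u_s\widehat Xu_s^*=\widehat{X_s}$. Now apply Lemma \ref{key}.
\end{proof}

\begin{teo}\label{pi thm}
Let $\cC$ be a nonempty union of connected components of $\cI$.
\begin{itemize}
\item[(i)] Let $0<r\le1$. Then $\dist(T,\cC)<r$ if and only if $\|T\|<1+r$ and $VP\in\cC$ for some projection $P\in\cA$ with
$$E[r,\infty)\le P\le E(1-r,\infty).$$
In this case $\|T-VP\|<r$.
\item[(ii)] Let $r>1$. Then $\dist(T,\cC)<r$ if and only if $\|T\|<1+r$ and there is $Y\in\cC$ such that $Y=V$ on $\ran E[r,\infty)$ and $Y+V$ is injective on $\ran E[r-1,\infty)$.
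\end{itemize}
\end{teo}
\begin{proof}
Step 1. We show that the conditions are sufficient. In (i) we have
\begin{equation}\label{sandwich}
|T|-E(1-r,\infty)\le|T|-P\le|T|-E[r,\infty).
\end{equation}
The left side is a Borel function of $|T|$ with values greater than $-r$ on the spectrum, and the right side is one with values less than $r$. So all eigenvalues of $|T|-P\in\cA$ lie in $(-r,r)$, and $\|T-VP\|\le\|\,|T|-P\|<r$.

In (ii) it is enough to check that $Y$ satisfies the hypothesis of Lemma \ref{even}. If $t<-1$ or $t\ge1$, one of the two subspaces is zero. If $0\le t<1$, then $\cH_{\widehat T}[t+r,\infty)\subseteq\ker(\widehat Y-1)$ by (\ref{graphs}). If $-1\le t<0$, a vector in the intersection has the form $(V\xi,\xi)=(-Y\xi,\xi)$ with $\xi\in\ran E[r-1,\infty)$, so it is zero.

\smallskip
Step 2. For the converse, take $X\in\cC$ and $\rho$ with $\|T-X\|<\rho<r$. Clearly $\|T\|<1+r$. If $r>1$ we choose $\rho>1$. If $r=1$ we may decrease $r$ slightly, so we assume that $r\ne1$. Lemma \ref{even}, with $\rho$ in place of $r$, gives a path $X_s$ in $\cC$. Its conclusion for $t=0$ implies $(\widehat{X_s}-1)E_{\widehat T}[\rho,\infty)\to0$, that is,
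\begin{equation}\label{top}
(X_s-V)E[\rho,\infty)\to0,\qquad(X_s^*V-1)E[\rho,\infty)\to0.
\end{equation}
For $t=-1$ it reads
\begin{equation}\label{bottom}
E_{\widehat T}[\rho-1,\infty)\,E_{\widehat{X_s}}\{-1\}\to0.
\end{equation}
Let $\varphi$ be a continuous $[0,1]$-valued function of $|T|$ which is $0$ on $[0,\rho]$ and $1$ on $[r,\infty)$.

\smallskip
Step 3. Suppose that $r<1$, and put $Q_s=X_s^*X_s$. Since $(1-Q_s)X_s^*=0$, (\ref{top}) gives $(1-Q_s)\varphi\to0$. By (\ref{bottom}) and (\ref{graphs}), the vectors $(-X_s\xi,\xi)$ with $\xi\in\ran(Q_s)$ and $\|\xi\|=1$ are, uniformly in $\xi$, within $o(1)$ of vectors $(-V\zeta,\zeta)$ with $\zeta\in\ran E(1-\rho,\infty)$. Hence
$$E[0,1-\rho]\,Q_s\to0,\qquad X_s-VQ_s\to0.$$
Let $\psi$ be a continuous $[0,1]$-valued function of $|T|$ which is $1$ on $[0,1-r]$ and $0$ on $[1-\rho,\infty)$. Then $\psi Q_s\to0$. Writing $\psi\varphi=\psi Q_s\varphi+\psi(1-Q_s)\varphi$, we see that $\psi\varphi=0$. Put
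$$y_s=2\varphi-\varphi^2+(1-\varphi-\psi)\,Q_s\,(1-\varphi-\psi)\in\cA.$$
The last term is $(Q_s-\varphi)^2+o(1)=Q_s-2\varphi+\varphi^2+o(1)$, so $y_s-Q_s\to0$. Moreover, $y_s$ acts as the identity on $\ran E[r,\infty)$ and vanishes on $\ran E[0,1-r]$. For large $s$, the projection $P_s=E_{y_s}(1/2,\infty)$ therefore lies in $\cA$ and satisfies $E[r,\infty)\le P_s\le E(1-r,\infty)$. As $1-r>0$, it follows that $VP_s\in\cI$. Finally $P_s-Q_s\to0$, so $VP_s-X_s\to0$, and $VP_s\in\cC$ for large $s$.

\smallskip
Step 4. Suppose that $r>1$. Put $W=V\varphi\in\cA$ and
$$Z_s=W\varphi+(1-WW^*)^{1/2}X_s(1-\varphi^2)^{1/2}.$$
By (\ref{top}), $X_s\varphi\to W$ and $W^*X_s\to\varphi$. Hence $WW^*X_s-X_s\varphi^2\to0$. Approximating the square root by polynomials, we get
$$Z_s=X_s\varphi^2+X_s(1-\varphi^2)+o(1)=X_s+o(1).$$
Let $\theta(\lambda)=\lambda^{-1/2}$ for $\lambda>1/2$, and $\theta(\lambda)=0$ otherwise. For large $s$, the element $Y_s=Z_s\theta(Z_s^*Z_s)$ is a partial isometry of $\cA$, and $Y_s-X_s\to0$. So $Y_s\in\cC$ for large $s$. If $\xi\in\ran E[r,\infty)$, then $Z_s\xi=V\xi$ and $Z_s^*V\xi=\xi$, whence $Y_s\xi=V\xi$.

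By (\ref{bottom}), $\|E_{\widehat T}[\rho-1,\infty)E_{\widehat{Y_s}}\{-1\}\|<1$ for large $s$. If $\xi\in\ran E[r-1,\infty)$ and $Y_s\xi=-V\xi$, then $(V\xi,\xi)$ is fixed by both projections, so $\xi=0$.
\end{proof}

\begin{rem}
The theorem shows which components can contain a better approximant than the polar factor. Let $T\ne0$ and $\gamma(T)=\inf(\sigma(|T|)\setminus\{0\})$, so that $\|T-V\|=\max\{1-\gamma(T),\|T\|-1\}$ (see \cite[Lemma 2.1]{C21}). Suppose that $X\in\cI$ and $\|T-X\|<\|T-V\|$. Since $\|T-X\|\ge\|T\|-1$, we can apply (i) with some $r<1-\gamma(T)$. Thus $X$ is homotopic to $VP$ for a proper subprojection $P\in\cA$ of $V^*V$.
\end{rem}

Recall that $\cA$ has real rank zero if the invertible self-adjoint elements, or equivalently those with finite spectrum, are dense among the self-adjoint elements.

\begin{cor}
Each of the following statements implies the other two:
\begin{itemize}
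\item[(i)] $\cA$ has real rank zero;
\item[(ii)] formula (\ref{wu}) holds for every $T\in\cA$;
\item[(iii)] $\dist(T,\cI)<1$ for every positive contraction $T\in\cA$.
\end{itemize}
\end{cor}
\begin{proof}
(i) $\Rightarrow$ (ii). Let $\beta$ be the right side of (\ref{wu}). Then $\beta<r$ means that $\|T\|<1+r$ and that no $\lambda\in\sigma(|T|)$ satisfies $r\le\lambda\le1-r$. Theorem \ref{pi thm} therefore gives $\beta\le\dist(T,\cI)$. Conversely, let $\beta<r$ and $r_0=\min\{r,2/3\}$. In a unital algebra of real rank zero, a projection of the algebra can be interpolated between a closed projection and any larger open one \cite{B91}. So there is a projection $P\in\cA$ with $E[r_0,\infty)\le P\le E(1-r_0,\infty)$. Then $VP\in\cI$, and (\ref{sandwich}) with $r_0$ in place of $r$ gives $\|T-VP\|<r$.

(ii) $\Rightarrow$ (iii) is clear.

(iii) $\Rightarrow$ (i). Let $a$ be self-adjoint and $\epsilon>0$. Take $T=f(a)$, where $f$ is $0$ on $(-\infty,-\epsilon]$, $1$ on $[\epsilon,\infty)$ and affine in between. Theorem \ref{pi thm} with $r=1$ gives a projection $P\in\cA$ with $E_a[\epsilon,\infty)\le P\le E_a(-\epsilon,\infty)$. The subspaces $\cH_a(-\infty,-\epsilon]$, $\cH_a(-\epsilon,\epsilon)$ and $\cH_a[\epsilon,\infty)$ reduce $a+2\epsilon(2P-1)$, which is invertible on each of them.
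\end{proof}

\section{Computation of the distance}\label{comput}

We first apply condition (iii) of Theorem \ref{main}. Let $\cV(\cA)$ be the Murray--von Neumann semigroup, identified with the isomorphism classes of finitely generated projective right $\cA$-modules. A \textit{coupling} of two finite families $(\alpha_i)$ and $(\beta_j)$ in $\cV(\cA)$ is a matrix $(x_{ij})$ over $\cV(\cA)$ with row sums $\alpha_i$ and column sums $\beta_j$.

A unital $C^*$-algebra of real rank zero is an exchange ring \cite[Thm. 7.2]{AGOP}. This has the following consequence (see \cite[Section 1]{AGOP}). If $M=M_1\oplus\dots\oplus M_m$ is finitely generated projective and $N$ is a direct summand of $M$, then $M=N\oplus M_1'\oplus\dots\oplus M_m'$ for some submodules $M_i'\subseteq M_i$.

\begin{lem}\label{exchange}
Let $\cA$ have real rank zero, and let $M=\bigoplus_{i=1}^mM_i=\bigoplus_{j=1}^lN_j$ be finitely generated projective. Put $F_i=M_1\oplus\dots\oplus M_i$ and $G_j=N_1\oplus\dots\oplus N_j$, with $F_0=G_0=0$. There is a coupling $(x_{ij})$ of $([M_i])$ and $([N_j])$ such that $x_{ij}=0$ whenever $F_i\subseteq G_{j-1}$ or $G_j\subseteq F_{i-1}$.
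\end{lem}
\begin{proof}
We use induction on $l$, the case $l=0$ being trivial. Write $M=N_1\oplus\bigoplus_iM_i'$ with $M_i'\subseteq M_i$. Each $M_i'$ is a direct summand of $M_i$, and the classes $x_{i1}=[M_i/M_i']$ add up to $[N_1]$. If $F_i\subseteq G_0$, then $x_{i1}=0$. If $N_1\subseteq F_{i-1}$, then projecting $M$ onto $M_i$ shows that $M_i'=M_i$, and again $x_{i1}=0$.

The quotient $M/N_1$ is the direct sum of the isomorphic images of the $M_i'$, and also of those of $N_2,\dots,N_l$. Let $F_i'=M_1'\oplus\dots\oplus M_i'$ and $j\ge2$. If $F_i\subseteq G_{j-1}$, then $F_i'\subseteq G_{j-1}$. If $G_j\subseteq F_{i-1}$, then $N_1\subseteq F_{i-1}$, so $F_{i-1}=N_1\oplus F_{i-1}'$, and $G_j\subseteq F_{i-1}'$ modulo $N_1$. Thus both kinds of inclusion pass to the quotient, and the induction hypothesis supplies the remaining columns.
\end{proof}

\begin{teo}\label{rr0}
Let $\cA$ have real rank zero. Let $a=\sum_i\lambda_ip_i$ and $b=\sum_j\mu_jq_j$ be the spectral decompositions of two self-adjoint elements with finite spectrum. Then
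$$d_U(a,b)=\min_{(x_{ij})}\ \max\{|\lambda_i-\mu_j|\,:\,x_{ij}\ne0\},$$
where $(x_{ij})$ runs over the couplings of $([p_i])$ and $([q_j])$. The distance is attained at a unitary conjugate of $b$ that commutes with $a$.
\end{teo}
\begin{proof}
A coupling yields orthogonal decompositions $p_i=\sum_jp_{ij}$ and $q_j=\sum_iq_{ij}$ with $[p_{ij}]=[q_{ij}]=x_{ij}$. Adding partial isometries from $q_{ij}$ to $p_{ij}$, we get a unitary $u$ with $ubu^*=\sum_{i,j}\mu_jp_{ij}$. This element commutes with $a$, and its distance to $a$ is the stated maximum.

Conversely, let $d_U(a,b)<r$, and order the $\lambda_i$ and the $\mu_j$ decreasingly. After conjugating $b$, we may assume that Theorem \ref{main}(iii) holds with $u=1$. If $\lambda_i>\mu_j+\rho$, then
$$p_1+\dots+p_i\le E_a(\mu_j+\rho,\infty)\le E_b(\mu_j,\infty)=q_1+\dots+q_{j-1}.$$
Similarly, $\mu_j>\lambda_i+\rho$ implies $q_1+\dots+q_j\le p_1+\dots+p_{i-1}$. Lemma \ref{exchange}, with $M_i=p_i\cA$ and $N_j=q_j\cA$, gives a coupling for which the maximum is at most $\rho<r$. Since the maximum takes only finitely many values, the theorem follows.
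\end{proof}

The function $d_U$ is $1$-Lipschitz in each variable, so this determines it for all self-adjoint elements in real rank zero.

We now apply condition (ii) of Theorem \ref{main}. Recall from \cite{Ri} that $\cA$ has stable rank at most $k+1$ if the left invertible columns are dense in $\cA^{k+1}$. For positive matrices $x,y$ over $\cA$, the relation $x\precsim y$ means that $x$ is a limit of elements $c^*yc$. In that case $(x-\eta)_+$ has the form $c^*yc$ for every $\eta>0$ \cite[Lemma 2.2]{KR}. For positive $x,y\in M_n(\cA)$, we write $x\precsim_ky$ if $x=0$, or $y$ is invertible, or $x\oplus1_k\precsim y$. Given self-adjoint $a,b\in M_n(\cA)$, consider the open sets
$$\Omega_{a,b}(\alpha,\beta)=\{g\in GL_n(\cA)\,:\,g^*(a-\alpha)_+\,g+(\beta-b)_+\text{ is invertible}\}.$$

\begin{lem}\label{baire}
Let $r\geq0$. If $\Omega_{a,b}(\alpha,\beta)$ and $\Omega_{b,a}(\alpha,\beta)$ are dense in $GL_n(\cA)$ whenever $\beta-\alpha>r$, then $d_U(a,b)\le r$.
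\end{lem}
\begin{proof}
By Baire's theorem, there is $g$ such that $g\in\Omega_{a,b}(\alpha,\beta)$ and $g^*\in\Omega_{b,a}(\alpha,\beta)$ for all rational $\alpha,\beta$ with $\beta-\alpha>r$. These sets grow when $\alpha$ decreases or $\beta$ increases. Hence $g$ is $r'$-transversal for every $r'>r$, and Theorem \ref{main} applies.
\end{proof}

\begin{lem}\label{dense}
Let $\cA$ have stable rank at most $k+1$. If $(b-\beta')_+\precsim_k(a-\alpha)_+$ and $\beta>\beta'$, then $\Omega_{a,b}(\alpha,\beta)$ is dense in $GL_n(\cA)$.
\end{lem}
\begin{proof}
Step 1. We recall why the left invertible matrices are dense in $M_{n+k,n}(\cA)$. For $n=1$ this is the hypothesis. For $n\ge2$, perturb the matrix so that the first $k+1$ entries of its first column form a left invertible column. Row operations then turn the first column into $(0,\dots,0,1)^t$. Now apply the induction hypothesis to the upper right $(n-1+k)\times(n-1)$ block.

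\smallskip
Step 2. Put $x=(b-\beta')_+$ and $y=(a-\alpha)_+$. If $x=0$ or $y$ is invertible, then $\Omega_{a,b}(\alpha,\beta)=GL_n(\cA)$. Otherwise, choose $0<2\eta<\min\{\beta-\beta',1\}$ and $c\in M_{n,n+k}(\cA)$ with
$$c^*yc=(x-\eta)_+\oplus(1-\eta)1_k.$$
Let $h$ be a continuous function of $x$ which is $0$ on $[0,2\eta]$ and $1$ on $[\beta-\beta',\infty)$. Set $m(\lambda)=1/\max\{\lambda-\eta,\eta\}$ and $z=(m(x)\oplus(1-\eta)^{-1}1_k)\,c^*y$. Then $(h\oplus1_k)zc=h\oplus1_k$.

Given $g\in GL_n(\cA)$, write $zg=\binom{1+R}{F}$ with $R\in M_n(\cA)$ and $F\in M_{k,n}(\cA)$. By Step 1, there are arbitrarily small $e_1,e_2$ such that $\binom{1+hR+e_1}{F+e_2}$ is left invertible. Multiplying on the right by $(1+e_1)^{-1}$, we obtain a left invertible matrix
$$L=\begin{pmatrix}1+h(R+d_1)\\F+d_2\end{pmatrix},$$
where $d_1=R(1+e_1)^{-1}-R$ and $d_2=(F+e_2)(1+e_1)^{-1}-F$ are arbitrarily small. Then $g'=g+c\binom{d_1}{d_2}$ is invertible and close to $g$, and
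$$(h\oplus1_k)\,zg'=\begin{pmatrix}h+h(R+d_1)\\F+d_2\end{pmatrix}.$$
Suppose that $\xi\in\cH_b[\beta,\infty)$ and $yg'\xi=0$. Then $h\xi=\xi$ and $zg'\xi=0$, so $L\xi=0$ and $\xi=0$. Hence $g'\in\Omega_{a,b}(\alpha,\beta)$.
\end{proof}

\begin{teo}\label{sr}
Let $\cA$ have stable rank at most $k+1$, let $a,b\in M_n(\cA)$ be self-adjoint, and let $r\ge0$. If
$$(b-t-r)_+\precsim_k(a-t)_+\qquad\text{and}\qquad(a-t-r)_+\precsim_k(b-t)_+$$
for all $t\in\R$, then $d_U(a,b)\le r$.
\end{teo}
\begin{proof}
Combine Lemma \ref{dense}, for $\beta'=\alpha+r$, with Lemma \ref{baire}.
\end{proof}

For $k=0$ the hypothesis is ordinary Cuntz comparison. For $k\ge1$ ordinary comparison does not suffice, by the example in $M_2(C(S^2))$ given in \cite{RS}. When $\cA$ is commutative, density can be checked locally, and we get a bound in terms of eigenvalues alone.

\begin{cor}\label{param}
Let $Z$ be a compact Hausdorff space of finite covering dimension $d$, and let $a,b\in M_n(C(Z))$ be self-adjoint, with eigenvalues $\lambda_1(z)\ge\dots\ge\lambda_n(z)$ and $\mu_1(z)\ge\dots\ge\mu_n(z)$. Put
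$$\delta_k=\max_{z\in Z}\ \max_{|i-j|\le k}|\lambda_i(z)-\mu_j(z)|.$$
Then $\delta_0\le d_U(a,b)\le\delta_{\lfloor d/2\rfloor}$.
\end{cor}
\begin{proof}
The lower bound is Weyl's theorem at each point. Let $k=\lfloor d/2\rfloor$ and $\alpha+\delta_k<\beta'<\beta$. By Lemma \ref{baire} and symmetry, it is enough to show that $\Omega_{a,b}(\alpha,\beta)$ is dense.

Fix $z\in Z$. Let $p$ be the number of indices with $\mu_j(z)\ge\beta'$, and $q$ the number with $\lambda_i(z)>\alpha$. If $p\ge1$, then $\lambda_i(z)\ge\mu_p(z)-\delta_k>\alpha$ for $i=\min\{p+k,n\}$. So $p=0$, or $q=n$, or $q\ge p+k$. Spectral projections cut at a gap are continuous near $z$, and hence locally equivalent to constant projections. Thus on a small closed neighbourhood $Z_0$ of $z$ we have $(b-\beta')_+\precsim1_p$ and $1_q\precsim(a-\alpha)_+$. It follows that $(b-\beta')_+\precsim_k(a-\alpha)_+$ over $Z_0$.

The algebra $C(Z_0)$ has stable rank $\lfloor\dim(Z_0)/2\rfloor+1\le k+1$ \cite[Prop. 1.7]{Ri}, and restriction to $Z_0$ is an open map. By Lemma \ref{dense}, those $g$ that satisfy the defining condition of $\Omega_{a,b}(\alpha,\beta)$ on $Z_0$ form a dense open subset of $GL_n(C(Z))$. Covering $Z$ by finitely many such neighbourhoods, we conclude that $\Omega_{a,b}(\alpha,\beta)$ is dense.
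\end{proof}

\begin{exa}
The shift $\lfloor d/2\rfloor$ cannot be reduced. Let $k\ge1$, $n=k+1$ and $Z=\mathbb{CP}^k$, so that $d=2k$. Let $a(z)$ be the projection onto the line $z\subseteq\mathbb C^n$, and let $-b$ be the constant projection onto a unit vector $\xi$. The eigenvalues are $(1,0,\dots,0)$ and $(0,\dots,0,-1)$, so $\delta_{k-1}=1$ and $\delta_k=2$.

For any unitary $u\in M_n(C(Z))$, the map $z\mapsto(1-a(z))u(z)\xi$ is a section of the orthogonal complement of the tautological bundle. This complement has nonzero top Chern class, so the section vanishes at some point. There $a-ubu^*=2a$. Therefore $d_U(a,b)=2=\delta_k>\delta_{k-1}$. Taking the product with an interval gives the same example for $d=2k+1$.
\end{exa}

\end{document}
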